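\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable Non-Uniqueness in Pauli's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
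\keywords{phase retrieval, Pauli problem, wide band signals, prevalence}
\subjclass[2020]{42B10, 46J10, 81P18, 94A12}

\begin{abstract}
We ask whether almost every wave function is determined, up to a constant phase, by its position and momentum distributions, and we show that it is not. In every dimension we construct a ball, in a Banach space of functions decaying exponentially in both position and momentum, all of whose elements have a Pauli partner. Every nearby pair of distributions is realized by at least two states. The Schwartz functions that have a partner form a meagre set, but this set contains a translate of every bounded set, so that uniqueness is not prevalent. On the line, we also obtain an open set of wide band signals each of which has a Hilbert cube of partners. No narrow band signal has such a family.
\end{abstract}
\maketitle

\section{Introduction}

A phase retrieval problem asks for a function when only the moduli of some of its linear transforms are known. Such problems come from optics, electron microscopy, crystallography and quantum mechanics, where detectors record intensities; see the surveys of Klibanov {\it et al.} \cite{KST} and Grohs {\it et al.} \cite{GKR}. One of the oldest was raised by Pauli \cite{Pa} in 1933: is a wave function $f\in L^2(\R^d)$ determined by its position and momentum distributions? In other words, one looks for the solutions $g$ of
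\begin{equation}\label{eq:pauli}
|g|=|f|\qquad\text{and}\qquad|\widehat g|=|\widehat f|.
\end{equation}
A solution that is not a constant multiple of $f$ is called a \emph{Pauli partner} of $f$. The same two measurements are the input of the algorithm of Gerchberg and Saxton \cite{GS}.

Partners do exist. Examples were given by Vogt \cite{Vo}, Corbett and Hurst \cite{CH}, Janssen \cite{Jn}, Ismagilov \cite{Is}, Jaming \cite{Ja} and recently Novikov and Xu \cite{NX}. Other recent work treats sampled data \cite{RS,Ly} and further observables \cite{JR,LOPT}, and Fang and Hou \cite{FH} have shown that no finite set of fractional Fourier transforms determines every state. These results concern the worst case. The constructions of partners known to us rest on an exact symmetry or an exact product structure, which a perturbation destroys. In the other direction, there are uniqueness results for analytic functions on a bounded aperture \cite{HDF} and for almost every finitely supported discrete signal \cite{BP}. It is thus natural to expect that partners are exceptional and that Pauli's question has a positive answer for almost every state. Our aim is to show that this expectation is false.

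Let us first recall the role of the bandwidth on the line. If $f$ is band-limited, or \emph{narrow band} in the sense that $\widehat f$ decays like $e^{-c|\xi|^\alpha}$ with $\alpha>1$, then $f$ is entire of finite order. The equation $|g|=|f|$ is then solved by flipping zeros and multiplying by a polynomial phase \cite{Ak,Wa,Mc}. Jaming, Kellay and Perez \cite{JKP} solved this equation for \emph{wide band} signals, that is, for $\alpha=1$, where an arbitrary outer factor also appears. They showed by means of Riesz products that one particular wide band signal has a Cantor set of Pauli partners. We will see that the wide band class is flexible enough to carry open sets of non-uniqueness.

Our main result is Theorem \ref{th:main}. In every dimension it gives an explicit function $f_0$ and a Banach space $X$, which can be taken to consist of analytic functions decaying exponentially in position and in momentum, such that
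\begin{center}
\emph{every function close enough to $f_0$ in $X$ has a Pauli partner.}
\end{center}
The theorem also solves the existence problem near $f_0$: every pair of moduli close to $(|f_0|,|\widehat{f_0}|)$ that respects Plancherel's identity comes from at least two states. We know of no earlier open set of either kind on $\R^d$. We deduce in Corollary \ref{cor:shy} that \emph{for every bounded set $\mathcal K$ of Schwartz functions, there is one Schwartz function whose sum with each element of $\mathcal K$ has a partner}. Hence uniqueness does not hold almost everywhere in the Schwartz space, in the sense of Christensen \cite{Ch} and Hunt, Sauer and Yorke \cite{HSY}, although it holds on a dense $G_\delta$ (Proposition \ref{pr:baire}). Finally, Theorem \ref{th:cube} gives an open set of wide band signals on the line, slowly decaying in position, each of which has an \emph{infinite-dimensional} continuous family of partners. This cannot happen for any $\alpha>1$ (Proposition \ref{pr:narrow}).

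We take for $f_0$ a broad positive reference wave plus a weak imaginary object. The first equation in \eqref{eq:pauli} then expresses $\Re g$ in terms of $\Im g$. The second one places the Fourier transform of $\Im g$, at each frequency, on the intersection of a circle and a line. The two intersection points are the twin images of Gabor's holography \cite{Ga}, and a related two-circle argument appears in \cite[Section 4.1]{JKP}. What we prove is that a choice of intersection points extends to an exact solution. This works up to exponential decay because such decay can be preserved by convolution.

Section 2 collects the facts on weights and function spaces that we need. In Section 3 we reduce Pauli's problem to a fixed point equation and prove the main theorem. Section 4 deals with genericity and with the size of the solution set.

\section{Preliminaries}

\subsection{Notation}

We write $\jb x=(1+x\cdot x)^{1/2}$ and $\widehat f(\xi)=\cF f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. The even and odd parts of a function $F$ are $F^e$ and $F^o$. We call $F$ \emph{Hermitian} if $F(-\xi)=\overline{F(\xi)}$, which is the case of the Fourier transform of a real function. The Schwartz space is denoted by $\cS$.

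A \emph{function algebra} is a unital Banach algebra of functions on $\R^d$, continuously embedded in $L^\infty$, on which conjugation and reflection are bounded. Inverses and square roots of elements at distance less than $1$ from the unit are defined by their power series.

\subsection{Weights}

Let $\varphi$ be a Bernstein function, that is, a nonnegative function on $(0,\infty)$ with completely monotone derivative \cite{SSV}. Examples are $ct$, $ct^\alpha$ with $0<\alpha<1$, and $\sum_j\log(1+t/t_j)$ with $t_j>0$ and $\sum1/t_j<\infty$. Such a function is nondecreasing and subadditive, and it extends holomorphically to $\Re t>0$ with $|\varphi'(t)|\le\varphi'(\Re t)$. We put
\[
a(x)=\jb x^{-d-1}e^{-\varphi(\jb x)},\qquad w=\cF^{-1}a .
\]

\begin{lemma}\label{lem:weight}
The weight $a$ has the following properties.
\begin{enumerate}
\item[(i)] $a*a\le Ca$ and $\widehat a\geq0$.
\item[(ii)] It is holomorphic and zero-free in the tube $|\Im z|\le1/2$, where $|\nabla a|\le C_0|a|$ for some $C_0\ge1$.
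\item[(iii)] $0\le w(x)\le Ce^{-|x|/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\jb x\le\jb y+\jb{x-y}$ and $\varphi$ is subadditive, the bound on $a*a$ reduces to the same bound for $\jb x^{-d-1}$, which is elementary. The function $s\mapsto\varphi(\sqrt{1+s})+\frac{d+1}2\log(1+s)$ is a Bernstein function. Hence $a$ is a completely monotone function of $|x|^2$, so it is a mixture of Gaussians and $\widehat a\ge0$. In the tube we have $\Re(1+z\cdot z)\ge\frac34+|\Re z|^2$. Thus $\Re\jb z$ is bounded below and $\nabla\jb z$ is bounded, which gives (ii). Shifting the contour gives (iii).
\end{proof}

\subsection{Spaces Defined in Phase Space}

Let $\gamma(t)=e^{-|t|^2/2}$ and let
\[
\cG h(x,\xi)=\int h(t)\gamma(t-x)e^{-it\cdot\xi}\dd t
\]
be the Gabor transform. Let $m$ be a positive function with $m(x+y)\le Cm(x)e^{C|y|}$, and let $n$ be a positive multiple of a dilate of $a$. We denote by $\cB(m,n)$ the Banach space of continuous functions of at most exponential growth such that
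\[
\|h\|_{\cB(m,n)}=\sup_{x,\xi}\frac{|\cG h(x,\xi)|}{m(x)n(\xi)}<\infty .
\]
These are weighted modulation spaces \cite[Chapter 11]{Gr}. We recall their basic properties with proofs.

\begin{lemma}\label{lem:mod}
The following hold, with constants depending only on the weights and on $\varrho$.
\begin{enumerate}
\item[(i)] $|h(x)|\le Cm(x)\|h\|_{\cB(m,n)}$.
\item[(ii)] Multiplication is bounded from $\cB(m_1,n)\times\cB(m_2,n)$ to $\cB(m_1m_2,n)$.
\item[(iii)] If $h$ is holomorphic in $|\Im z|\le\varrho$ with $|h(x+iy)|\le m(x)$, and if $n(\xi)\ge ce^{-\varrho|\xi|}$, then $\|h\|_{\cB(m,n)}\le C$.
\item[(iv)] The Fourier transform is an isomorphism from $\cB(n_1,n_2)$ onto $\cB(n_2,n_1)$.
\end{enumerate}
In particular, $\cB(1,n)$ is a function algebra for an equivalent norm.
\end{lemma}

\begin{proof}
For (i), apply Fourier inversion to $h\gamma(\cdot-x)$ at the point $x$. The identity $\gamma(t-x)=c\int e^{-|x-z|^2}\gamma(t-z)^2\dd z$ gives
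\[
\cG(h_1h_2)(x,\cdot)=c'\int e^{-|x-z|^2}\,\cG h_1(z,\cdot)*\cG h_2(z,\cdot)\dd z ,
\]
and (ii) follows from $n*n\le Cn$. For (iii), shift the contour by $-i\varrho\xi/|\xi|$. Finally, (iv) follows from
\begin{equation}\label{eq:rot}
|\cG\widehat h(\xi,-x)|=(2\pi)^{d/2}|\cG h(x,\xi)|.\qedhere
\end{equation}
\end{proof}

\section{Pauli's Problem near a Reference Wave}

\subsection{Reduction of the Problem}\label{ss:red}

The argument will be applied in two different spaces, so we first list what it requires. The reference wave is a positive function $A\in L^2$ with
\[
\widehat A=\kappa a,\qquad\kappa=\eta+\kappa_0 ,
\]
where $\eta>0$ is a constant and $\kappa_0\ge0$ is even with $0<\int\kappa_0a<\infty$. For $q\in L^1$ we set
\[
Tq=\frac{\kappa_0}{a}\big(\widehat q^{\,e}-\widehat q(0)\big).
\]
The perturbations lie in a Banach space $X\subset L^2$, and we assume the following.
\begin{enumerate}
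\item[(H1)] The map $k\mapsto\widehat k/a$ is an isomorphism from $X$ onto a function algebra $\cV$, and $1/\kappa\in\cV$.
\item[(H2)] There is a function algebra $\cW$ such that $k\mapsto k/A$ is bounded from $X$ to $\cW$, and multiplication is bounded from $\cW\times X$ to $X$.
\item[(H3)] If $\theta\in\cW$ and $k_1,k_2\in X$, then $q=\theta k_1k_2/A$ is integrable and
$\|Tq\|_\cV\le C\|\theta\|_\cW\|k_1\|_X\|k_2\|_X$.
\end{enumerate}
Thus $w\in X$, and we have a bounded symmetric bilinear map $\Lambda:X\times X\to\cV$ given by
\[
\Lambda(k_1,k_2)=\eta\,\frac{\widehat q^{\,e}}{a}+Tq,\qquad q=\frac{k_1k_2}{A}.
\]

Let $\varepsilon>0$. Suppose that $u-A$ and $V$ are real elements of $X$, and write $\widehat u=\kappa aU$ and $\widehat V=aY$. Then $U$ and $Y$ are Hermitian elements of $\cV$, and $g=u+i\varepsilon V$ satisfies
\begin{equation}\label{eq:expand}
|g|^2=u^2+\varepsilon^2V^2,\qquad
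|\widehat g|^2=|\widehat u|^2+\varepsilon^2a^2|Y|^2-2\varepsilon\kappa a^2\Im(\overline UY).
\end{equation}
We therefore prescribe the two intensities in the form
\begin{equation}\label{eq:data}
|g|^2=u_0^2+\varepsilon^2V_0^2,\qquad
|\widehat g|^2=|\widehat{u_0}|^2+\varepsilon^2a^2E-2\varepsilon\kappa a^2O .
\end{equation}
Here $u_0=A+h$, the functions $h,V_0\in X$ and $E,O\in\cV$ are real, $E$ is even and $O$ is odd. We say that these data are \emph{compatible} if the integral of the second right-hand side is $(2\pi)^d$ times that of the first. We measure their distance to the data of
\[
f_0=A+i\varepsilon w
\]
by $\Delta=\|h\|_X+\|V_0-w\|_X+\|E-1\|_\cV+\|O\|_\cV$.

\begin{remark}\label{rem:data}
By \eqref{eq:expand}, for every $f\in f_0+X$, Pauli's problem \eqref{eq:pauli} has the form \eqref{eq:data} with compatible data. For fixed $\varepsilon$, we have $\Delta\to0$ as $\|f-f_0\|_X\to0$.
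\end{remark}

\subsection{The Fixed Point Equation}

Let $\Sigma$ be a bounded subset of $\cV$ consisting of even functions with values $\pm1$. An element $\sigma\in\Sigma$ records which intersection point is chosen at each frequency. For $Z\in\cV$ Hermitian, put
\begin{equation}\label{eq:limit}
V=\cF^{-1}(a\sigma Z),\qquad F_\sigma(Z)=\Lambda(V,V)-\Lambda(w,w),\qquad\Psi_\sigma(Z)=\big(1+F_\sigma(Z)\big)^{1/2}.
\end{equation}
The function $V$ is real, and $F_\sigma(Z)$ is real and even.

\begin{lemma}\label{lem:fix}
Assume (H1)--(H3). Suppose that there are an equivalent norm $\|\cdot\|_*$ on $\cV$ and a ball $\mathfrak B=\{Z\text{ Hermitian}:\|Z-1\|_*\le r\}$ such that, for every $\sigma\in\Sigma$,
\begin{enumerate}
\item[(i)] $\|F_\sigma(Z)\|_\cV\le1/2$ on $\mathfrak B$;
\item[(ii)] $\Psi_\sigma$ is $\frac12$-Lipschitz on $\mathfrak B$ for $\|\cdot\|_*$, and $\|\Psi_\sigma(1)-1\|_*\le r/4$.
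\end{enumerate}
Then there is $\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $\Delta\le\varepsilon_0$ and the data are compatible, then for each $\sigma\in\Sigma$ the problem \eqref{eq:data} has a solution $g_\sigma\in A+X$ with
\[
\cF(\Im g_\sigma)=\varepsilon a\sigma Z_\sigma ,
\]
where $Z_\sigma$ is the unique fixed point in $\mathfrak B$ of the map \eqref{eq:map} below.
\end{lemma}

\begin{proof}
Given $Z\in\mathfrak B$, let $V$ be as in \eqref{eq:limit} and $Y=\sigma Z$. We first solve the equation in position. Set
\[
\theta=\left[\frac{u_0}A+\left(\frac{u_0^2+\varepsilon^2(V_0^2-V^2)}{A^2}\right)^{1/2}\right]^{-1},\qquad
q=\theta\,\frac{V_0^2-V^2}{A},\qquad u=u_0+\varepsilon^2q .
\]
If $\varepsilon_0$ is small, then by (H2) $\theta$ is an element of $\cW$ close to $1/2$, and $q$ is a real element of $X$. By construction $u^2+\varepsilon^2V^2=u_0^2+\varepsilon^2V_0^2$, so $g=u+i\varepsilon V$ satisfies the first equation in \eqref{eq:data}.

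We turn to the equation in momentum. We have $\widehat u=\kappa aU$, where
\[
U=1+\frac1\kappa\,\frac{\widehat h+\varepsilon^2\widehat q}{a}
\]
is close to $1$ in $\cV$. Since $\widehat{u_0}=\kappa a+\widehat h$ and $\Re\widehat q=\widehat q^{\,e}$, expanding the square gives
\begin{equation}\label{eq:D}
|\widehat u|^2-|\widehat{u_0}|^2=\varepsilon^2a^2D+2\varepsilon^2\,\widehat q(0)\,\kappa_0a,
\end{equation}
where
\[
D=2\eta\,\frac{\widehat q^{\,e}}a+2Tq+2\,\frac{\Re\big(\overline{\widehat h}\,\widehat q\big)}{a^2}+\varepsilon^2\,\frac{|\widehat q|^2}{a^2}.
\]
By (H1) and (H3), $D$ is a real even element of $\cV$. We leave aside the last term in \eqref{eq:D} for the moment and look for $Y$ with
\begin{equation}\label{eq:circle}
|Y|^2=E-D,\qquad\Im(\overline UY)=O .
\end{equation}
These equations hold as soon as $Z$ is a fixed point of
\begin{equation}\label{eq:map}
Z\longmapsto\overline U^{\,-1}\Big[\big(|U|^2(E-D)-O^2\big)^{1/2}+i\sigma O\Big].
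\end{equation}

This map takes Hermitian values. It is built from $Z$ and the parameters $(\varepsilon^2,h,V_0,E,O)$ by bounded multilinear operations and by power series in $\cV$ and $\cW$. At the parameter value $(0,0,w,1,0)$ we have $\theta=1/2$, $U=1$ and $D=-F_\sigma(Z)$, so the map is then $\Psi_\sigma$. By (i), the power series are evaluated at a fixed distance from the boundary of their disc of convergence. Hence, as $\varepsilon+\Delta\to0$, the map \eqref{eq:map} and its derivative in $Z$ tend to $\Psi_\sigma$ and its derivative, uniformly on $\mathfrak B$ and uniformly in $\sigma$. By (ii), for $\varepsilon_0$ small it is a $\frac34$-contraction of $\mathfrak B$ into itself. Let $Z_\sigma$ be its fixed point and $g_\sigma$ the corresponding function $g$.

By \eqref{eq:expand}, \eqref{eq:D} and \eqref{eq:circle},
\[
|\widehat{g_\sigma}|^2=|\widehat{u_0}|^2+\varepsilon^2a^2E-2\varepsilon\kappa a^2O+2\varepsilon^2\,\widehat q(0)\,\kappa_0a .
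\]
We now integrate this identity. The first equation in \eqref{eq:data}, Plancherel's identity and the compatibility of the data give $\widehat q(0)\int\kappa_0a=0$. Therefore $\widehat q(0)=0$, and $g_\sigma$ solves \eqref{eq:data}.
\end{proof}

\subsection{Localized Wave Functions}

For $L\ge1$, let $b$ be the probability density proportional to $a(x/L)$. In this subsection we take
\[
X=\cB(b,a),\qquad\widehat X=\cB(a,b).
\]
The elements of $X$ satisfy $|f(x)|\le Ca(x/L)$ and $|\widehat f(\xi)|\le Ca(\xi)$. For $\varphi(t)=ct$ they are wide band signals with exponential decay.

\begin{theorem}\label{th:main}
Let $d\ge1$ and let $\varphi$ be any Bernstein function. There exist $L,M,\varepsilon,\delta>0$ such that the function $f_0\in X$ defined by
\[
\widehat{f_0}(\xi)=a(\xi)\Big(e^{M\widehat b(\xi)}+i\varepsilon\Big)
\]
has the following properties.
\begin{enumerate}
\item[(i)] Every $f\in X$ with $\|f-f_0\|_X<\delta$ has a Pauli partner in $X$.
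\item[(ii)] We have $|f_0|\in X$ and $|\widehat{f_0}|\in\widehat X$. Let $R\in X$ and $B\in\widehat X$ be nonnegative, with
\[
\big\|R-|f_0|\big\|_X+\big\|B-|\widehat{f_0}|\big\|_{\widehat X}<\delta,\qquad\int B^2=(2\pi)^d\int R^2 .
\]
Then there are two non-proportional functions $g\in X$ with $|g|=R$ and $|\widehat g|=B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $\eta=1$ and $\kappa=e^{M\widehat b}$. Then $\kappa_0=\widehat K\ge0$ and $A=A_0+w$, where
\[
K=\sum_{j\ge1}\frac{M^j}{j!}\,b^{*j},\qquad A_0=K*w .
\]
We assume $L\ge4C_0^2$. Below, $C$ is independent of $L$ and $M$, and $C_L$ is independent of $M$.

\smallskip\noindent\emph{Step 1: the reference wave.}
By Lemma \ref{lem:weight}(ii), the function $H=b$ satisfies
\begin{equation}\label{eq:slow}
|H(x+z)-H(x)|\le\big(e^{C_0|z|/L}-1\big)H(x),\qquad x\in\R^d,\quad|\Im z|\le L/2 .
\end{equation}
This inequality is preserved by convolution with a positive measure, so it also holds for $H=K$ and $H=A_0$. For real $z$ it gives $e^{-C_0|z|/L}\le H(x+z)/H(x)\le e^{C_0|z|/L}$. Together with Lemma \ref{lem:weight}(i) and (iii), this yields
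\begin{equation}\label{eq:size}
C^{-1}K\le A_0\le CK,\qquad Mb\le K\le C_{L,M}\,b .
\end{equation}

\smallskip\noindent\emph{Step 2: the hypotheses.}
Let $\cV=\cB(1,b)$ and $\cW=\cB(1,a)$. Note that $a(\xi)\ge ce^{-C_0|\xi|}$ and $b(x)\ge c_Le^{-C_0|x|/L}$.

Lemma \ref{lem:mod}(iii) gives $a\in\cB(a,b)$ and $1/a\in\cB(1/a,b)$, hence $\widehat X=a\cV$. Since $|\cG b(x,\xi)|\le C_Lb(x)$, it follows from \eqref{eq:rot} that $\widehat b\in\cV$. Thus $\kappa^{\pm1}=e^{\pm M\widehat b}\in\cV$. This proves (H1), and also that $A\in X$.

In the tube $|\Im z|\le C_0$, \eqref{eq:slow} gives $|A_0(x+iy)|\ge\frac12A_0(x)\ge C^{-1}Mb(x)$. Hence $1/A_0$ has norm at most $C_L/M$ in $\cB(1/b,a)$. In particular $\|w/A_0\|_\cW\le C_L/M$. Writing $1/A=A_0^{-1}(1+w/A_0)^{-1}$, we obtain for $M$ large
\begin{equation}\label{eq:div}
\|k/A\|_\cW\le C_LM^{-1}\|k\|_X ,
\end{equation}
and (H2) follows.

Finally, $K\in X$ by Lemma \ref{lem:mod}(iii), so $\kappa_0/a\in\cV$. Then $Tq=\kappa_0\cdot\widehat q^{\,e}/a-\widehat q(0)\,\kappa_0/a$ defines a bounded operator from $X\subset L^1$ to $\cV$, which gives (H3).

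\smallskip\noindent\emph{Step 3: the contraction.}
Let $\Sigma=\{1,-1\}$ and write $Z=1+\widehat k/a$. Then $V=\pm(w+k)$ and $F_\sigma(Z)=2\Lambda(w,k)+\Lambda(k,k)$. Thus $\Psi_\sigma(1)=1$. In the variable $k$, the derivative of $\Psi_\sigma$ at $1$ is $k\mapsto\cF^{-1}\big(a\Lambda(w,k)\big)=P_1k+P_2k$, where
\[
P_1k=q^e,\qquad P_2k=K*q^e-\Big(\int q\Big)K,\qquad q=\frac{wk}{A}.
\]
Let $|k|_A=\sup|k|/A$, so that $|q^e|\le w\,|k|_A$. By \eqref{eq:div},
\[
\|P_1k\|_X\le C_LM^{-1}\|k\|_X,\qquad|P_1k|_A\le C_LM^{-1}|k|_A .
\]
By \eqref{eq:slow} and \eqref{eq:size},
\[
|P_2k(x)|\le K(x)\,|k|_A\int\big(e^{C_0|y|/L}-1\big)w(y)\dd y\le CL^{-1}A(x)\,|k|_A .
\]
Moreover, $P_2k$ is holomorphic in $|\Im z|\le C_0$, where it is bounded by $C_{L,M}\,b(\Re z)\,|k|_A$. Hence $\|P_2k\|_X\le C_{L,M}|k|_A$.

We now fix $L$ large, and then $M$ large, so that for some constant $N$
\[
|(P_1+P_2)k|_A\le\tfrac18|k|_A,\qquad\|(P_1+P_2)k\|_X\le\tfrac18\|k\|_X+\tfrac N8|k|_A .
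\]
Then $P_1+P_2$ has norm at most $1/4$ for the equivalent norm $\|k\|_X+N|k|_A$. Let $\|\cdot\|_*$ be the corresponding norm on $\cV$. Since $\Psi_\sigma$ is smooth near $1$, the assumptions of Lemma \ref{lem:fix} hold for $r$ small.

\smallskip\noindent\emph{Step 4: conclusion.}
Fix $\varepsilon\le\varepsilon_0$ so small that $\varepsilon w/A$ and $\varepsilon/\kappa$ have norm at most $1/2$ in $\cW$ and $\cV$ respectively. For compatible data with $\Delta\le\varepsilon_0$, Lemma \ref{lem:fix} gives two solutions $g_+,g_-\in X$. When $\Delta=0$, the fixed point of \eqref{eq:map} is $Z=1$ for both signs, and the solutions are $f_0$ and $\overline{f_0}$. These are not proportional, because $\kappa$ is not constant. The fixed point of a uniform contraction depends continuously on parameters, so $g_+$ and $g_-$ are not proportional when $\Delta$ is small. By Remark \ref{rem:data} this proves (i), since at most one of them is a multiple of $f$.

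For (ii), note that $|f_0|=A\big(1+(\varepsilon w/A)^2\big)^{1/2}\in X$ and $|\widehat{f_0}|=a\kappa(1+\varepsilon^2\kappa^{-2})^{1/2}\in\widehat X$. The equations $|g|=R$ and $|\widehat g|=B$ take the form \eqref{eq:data} with $V_0=w$ and
\[
u_0=A\left(\frac{R^2-\varepsilon^2w^2}{A^2}\right)^{1/2},\qquad
E=\frac{(B^2)^e-|\widehat{u_0}|^2}{\varepsilon^2a^2},\qquad
O=-\frac{(B^2)^o}{2\varepsilon\kappa a^2}.
\]
These data are compatible, depend continuously on $(R,B)\in X\times\widehat X$, and have $\Delta=0$ at $(|f_0|,|\widehat{f_0}|)$. This completes the proof.
\end{proof}

\begin{remark}
The partner of the even function $f_0$ is simply $\overline{f_0}$. However, if neither $|f|$ nor $|\widehat f|$ is even, then none of $\overline{f(x)}$, $f(-x)$ and $\overline{f(-x)}$ solves \eqref{eq:pauli}. For such $f$, the partner given by Theorem \ref{th:main} does not come from any of these symmetries.
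\end{remark}

\section{The Extent of Non-Uniqueness}

\subsection{Genericity}

A Borel subset of a separable Fr\'echet space is \emph{shy}, or Haar null, if some Borel probability measure gives mass zero to all of its translates. A property holds \emph{almost everywhere}, or is \emph{prevalent}, if it holds outside a shy set \cite{Ch,HSY}. In finite dimension this is the usual Lebesgue notion.

\begin{corollary}\label{cor:shy}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] For every bounded set $\mathcal K\subset\cS(\R^d)$ there is $f_{\mathcal K}\in\cS(\R^d)$ such that $f_{\mathcal K}+h$ has a Pauli partner in $\cS(\R^d)$ for every $h\in\mathcal K$. In particular, uniqueness in Pauli's problem is not prevalent in $\cS(\R^d)$.
\item[(ii)] For every $p<1$ there is a centered Gaussian measure with full support in $L^2(\R^d)$ for which a random function has a Pauli partner with probability at least $p$.
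\end{enumerate}
\end{corollary}

\begin{proof}
(i) For $z=(x,\xi)$, let $H(z)=\jb z^{d+1}\sup_{h\in\mathcal K}|\cG h(z)|^{1/2}$. Since $\mathcal K$ is bounded, there is a nondecreasing sequence $\tau_n\ge1$ with $H(z)\le\tau_n\jb z^{-n}$ for all $n\ge0$. Take $\varphi(t)=\sum_{j\ge1}\log\big(1+2^{-j}t/\tau_j\big)$. Among $n$ distinct indices $j$, one is at least $n$. Expanding the product therefore gives
\[
e^{\varphi(t)}\le1+\sum_{n\ge1}\frac{t^n}{\tau_n\,n!} .
\]
Hence $H(z)e^{\varphi(\jb z)}$ is bounded, and $|\cG h(x,\xi)|\le Ca(x)a(\xi)$ uniformly for $h\in\mathcal K$. Since $a\le C_Lb$, the set $\mathcal K$ is bounded in the space $X$ of Theorem \ref{th:main}. As $\varphi(t)/\log t\to\infty$, the Gabor transform of each element of $X$ decreases rapidly, so $X\subset\cS$ by \cite[Theorem 11.2.5]{Gr}. Having a partner is invariant under multiplication by a nonzero constant, so $f_{\mathcal K}=\lambda f_0$ works for $\lambda$ large.

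Every Borel probability measure on $\cS$ gives positive mass to some compact set. It therefore gives positive mass to some translate of any Borel set containing all functions that have a partner.

(ii) The Hermite functions $h_n$ belong to $X$. Let $\zeta_0,\zeta_1,\ldots$ be independent standard complex Gaussian variables, enumerate the $h_n$ from $n=1$, and let
\[
f=\zeta_0f_0+\tau\sum_{n\ge1}2^{-n}\zeta_n\frac{h_n}{\|h_n\|_X}.
\]
For $\tau>0$ the law of $f$ has full support in $L^2$. The probability that $\|f/\zeta_0-f_0\|_X<\delta$ tends to $1$ as $\tau\to0$.
\end{proof}

The space $X$ is not separable, and its ball cannot be replaced by an open subset of $\cS$ or of $L^2$. Indeed, Baire category gives the opposite answer. This fact is much simpler, and we include it for comparison.

\begin{proposition}\label{pr:baire}
The functions without a Pauli partner form a dense $G_\delta$ in $L^2(\R^d)$ and in $\cS(\R^d)$.
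\end{proposition}

\begin{proof}
Let $\mathcal N_j$ be the set of $f\in L^2$ for which \eqref{eq:pauli} has a solution at distance at least $1/j$ from $\{cf:|c|=1\}$. Suppose that $f_n\to f$ and that $g_n$ solves \eqref{eq:pauli} for $f_n$. Then both $g_n$ and $\widehat{g_n}$ have uniformly small tails in $L^2$, so $(g_n)$ is relatively compact \cite{Pe}. Hence $\mathcal N_j$ is closed.

It remains to show that, for $n\ge1$ and a dense set of polynomials $P$ of degree $n$, the function $f=P\gamma$ has no partner. By the polynomial form of Hardy's theorem \cite{BDJ}, a function which is bounded by a polynomial times $\gamma$, together with its Fourier transform, is a polynomial times $\gamma$. Any solution is thus $Q\gamma$ with $Q\overline Q=P\overline P$.

If $d\ge2$, then for generic $P$ the polynomial $P$ is irreducible and $|\widehat f|$ is not even. The first fact gives $Q=cP$ or $Q=c\overline P$, and the second excludes the latter.

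If $d=1$, let $z_1,\ldots,z_n$ be the roots of $P$, which we may take monic. Then $Q$ is obtained by conjugating the roots with index in some set $I$. We have
\[
\int\xi|\widehat f(\xi)|^2\dd\xi=2\pi\sum_{j=1}^n\Im z_j\int\frac{|f(x)|^2}{|x-z_j|^2}\dd x ,
\]
so the sum of the terms with $j\in I$ must vanish. For $I\ne\emptyset$ this sum is a polynomial in the real and imaginary parts of the roots, and it is positive when all $\Im z_j>0$. For generic roots it is therefore nonzero for every $I\neq\emptyset$.
\end{proof}

\subsection{Infinite-Dimensional Families of Wide Band Partners}

So far the sign $\sigma$ was constant. We now let it jump. A jump in momentum creates a tail of size $1/|x|$ in position, so the reference wave has to decay more slowly than that.

In this subsection $d=1$ and $\varphi(t)=t$, so that $a(\xi)=\jb\xi^{-2}e^{-\jb\xi}$. Let $\cV$ be the function algebra with norm
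\[
\|Y\|_\cV=\sup_I\big(\|Y\|_{L^\infty(I)}+\Var_IY\big),
\]
where $I$ runs over the open intervals of length $1$ and $\Var$ is the essential variation. We put
\[
X=\{k:\widehat k/a\in\cV\},\qquad\|k\|_X=\|\widehat k/a\|_\cV,\qquad|k|_0=\|\widehat k\|_{L^1}+\Var_\R\widehat k .
\]
Note that $|k(x)|\le C\jb x^{-1}|k|_0$ and $|k|_0\le C\|k\|_X$. The reference wave is
\[
A=A_0+\eta w,\qquad A_0(x)=\jb{x/L}^{-3/4},\qquad\kappa_0=\widehat{A_0}/a,\qquad L\ge12 .
\]
Both $A_0$ and $X$ lie in the space of wide band signals studied in \cite{JKP},
\[
\mathcal H=\big\{f:\widehat f\in L^2(\R,e^{2|\xi|}\dd\xi)\big\}.
\]

For $s\in\{3/4,5/4\}$, the Fourier transform $\Gamma_s$ of $\jb x^{-s}$ is a positive multiple of $|\xi|^{(s-1)/2}K_{(s-1)/2}(|\xi|)$, where $K_\nu$ is the modified Bessel function \cite{Wt}. It is therefore positive, $\Gamma_s$ and $\Gamma_s'$ are $O(e^{-|\xi|/2})$ at infinity, and
\begin{equation}\label{eq:bessel}
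\Gamma_s(\xi)=|\xi|^{s-1}\Phi_s(\xi)+\widetilde\Phi_s(\xi),
\end{equation}
where $\Phi_s$ and $\widetilde\Phi_s$ are even entire functions and $\Phi_s(0)\ne0$.

\begin{lemma}\label{lem:bv}
If $\eta$ is small enough in terms of $L$, then (H1)--(H3) hold, and
\begin{align}
\|\Lambda(k_1,k_2)\|_\cV&\le C_L|k_1|_0|k_2|_0+C_L\eta\|k_1\|_X\|k_2\|_X,\label{eq:bv1}\\
\|\Lambda(w,k)\|_\cV&\le CL^{-1}|k|_0+C_L\eta\|k\|_X .\label{eq:bv2}
\end{align}
Here $C$ and $C_L$ do not depend on $\eta$, and $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
We have $\kappa\ge\eta$ and $1/\kappa=a/(\eta a+\widehat{A_0})$. By \eqref{eq:bessel} this function has bounded variation, which gives (H1).

Let $\cW$ consist of the functions $\theta$ such that $\widehat\theta$ is a measure with $|\widehat\theta|([\xi,\xi+1])\le Ca(\xi)$. By Lemma \ref{lem:weight} it is a function algebra, after an equivalent renorming. Since $|a'|\le Ca$, we have $X=\{k\in\cW:xk\in\cW\}$, and so $\cW X\subset X$.

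Let $G$ be the Fourier transform of $\jb{x/L}^{-5/4}$. Both $G$ and $G'$ are integrable and are $O(e^{-L|\xi|/2})$ at infinity. Hence $\jb{x/L}^{-5/4}$ and $x\jb{x/L}^{-5/4}$ belong to $\cW$. The identity
\[
\frac k{A_0}=\jb{x/L}^{-5/4}\,k+L^{-2}\big(x\jb{x/L}^{-5/4}\big)(xk)
\]
shows that $\|k/A_0\|_\cW\le C_L\|k\|_X$. For $\eta$ small, $A_0/A=(1+\eta w/A_0)^{-1}$ has norm at most $C$ in $\cW$. This proves (H2), and it accounts for the terms containing $\eta$ in \eqref{eq:bv1} and \eqref{eq:bv2}.

Next, $q=\theta k_1k_2/A$ can be written as
\[
q=\jb{x/L}^{-5/4}\mu,\qquad\mu=\theta\,\frac{A_0}{A}\big(k_1k_2+L^{-2}(xk_1)(xk_2)\big).
\]
Here $\widehat\mu$ is a measure of total variation at most $C_L\|\theta\|_\cW|k_1|_0|k_2|_0$. Thus $q$ is integrable and $2\pi\widehat q=G*\widehat\mu$. By Minkowski's inequality, (H3) and \eqref{eq:bv1} will follow once we bound the $\cV$-norm of
\[
T_t(\xi)=\frac{\widehat{A_0}(\xi)}{a(\xi)^2}\,\big(G(\xi-t)-G(-t)\big)
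\]
uniformly in $t\in\R$. Away from the origin both factors have bounded variation, uniformly in $t$. On $[-1,1]$, by \eqref{eq:bessel}, it suffices to treat $|\xi|^{-1/4}\big(G(\xi-t)-G(-t)\big)$.

If $J$ is Lipschitz with $J(0)=0$, then $|\xi|^{-1/4}J(\xi)$ has derivative $O(|\xi|^{-1/4})$, so its variation on $[-1,1]$ is at most a constant times the Lipschitz constant of $J$. This settles the case $|t|\ge2$. On $[-3,3]$, the function $G$ is a multiple of $|\xi|^{1/4}$ plus a Lipschitz function. We are thus left with
\[
|\xi|^{-1/4}\big(|\xi-t|^{1/4}-|t|^{1/4}\big).
\]
This equals $1$ for $t=0$. For $t\neq0$ it equals $\chi(\xi/t)$, where $\chi(\xi)=|1-1/\xi|^{1/4}-|\xi|^{-1/4}$. The function $\chi$ is bounded and has bounded variation on $\R$: near the origin $\chi=O(|\xi|^{3/4})$ and $\chi'=O(|\xi|^{-1/4})$, and elsewhere both terms are bounded and piecewise monotone. Since the variation is invariant under dilation, the required bound follows.

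Finally, let $q=wk/A$. Then $|q|\le Cw\,|k|_0$, because $A\ge\jb x^{-1}$. The even function $\widehat q^{\,e}$ therefore has second derivative bounded by $C|k|_0$, so that
\[
|\widehat q^{\,e}(\xi)-\widehat q(0)|\le C\xi^2|k|_0,\qquad|(\widehat q^{\,e})'(\xi)|\le C|\xi|\,|k|_0 .
\]
We also have $\widehat{A_0}(\xi)=L\Gamma_{3/4}(L\xi)$ and $|\Gamma_{3/4}(\xi)|+|\xi\Gamma_{3/4}'(\xi)|\le C|\xi|^{-1/4}e^{-|\xi|/2}$. Hence $Tq$ vanishes at the origin and
\[
\int|(Tq)'|\le C|k|_0\int L\,|L\xi|^{-1/4}e^{-L|\xi|/2}\,|\xi|\,e^{3|\xi|}\dd\xi\le CL^{-1}|k|_0 .
\]
This proves \eqref{eq:bv2}.
\end{proof}

\begin{theorem}\label{th:cube}
There exist $L,\eta,\varepsilon,\delta>0$ such that
\[
f_0(x)=\jb{x/L}^{-3/4}+(\eta+i\varepsilon)\,w(x)
\]
has the following property. For every $f\in f_0+X$ with $\|f-f_0\|_X<\delta$, there is a continuous map $t\mapsto g_t$ from the Hilbert cube $[0,1]^\N$ into $\mathcal H$ such that
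\[
|g_t|=|f|,\qquad|\widehat{g_t}|=|\widehat f|,
\]
and no two of the functions $g_t$ are proportional.
\end{theorem}

By homogeneity, the conclusion holds on a neighborhood of $f_0$ in the Banach space $\C A_0\oplus X\subset\mathcal H$.

\begin{proof}
Let $N\ge1$. For $t\in[0,1]^\N$, let $\sigma_t(\xi)=-1$ if $|\xi|$ lies in one of the intervals $[N+3j,N+3j+t_j]$, and $\sigma_t(\xi)=1$ otherwise. Then $\|\sigma_t\|_\cV\le5$. We check the assumptions of Lemma \ref{lem:fix} for $\Sigma=\{\sigma_t\}$ and $\|\cdot\|_*=\|\cdot\|_\cV$.

Let $r\le1/2$, $\sigma\in\Sigma$ and $Z\in\mathfrak B$. Write $V=w+k$, so that $\widehat k=a(\sigma-1)+a\sigma(Z-1)$. Since $\sigma=1$ on $(-N,N)$,
\[
\|k\|_X\le C,\qquad|k|_0\le C\big(e^{-N}+\|Z-1\|_\cV\big).
\]
If $Z'\in\mathfrak B$ corresponds to $V'=w+k'$, then $F_\sigma(Z)-F_\sigma(Z')=\Lambda(2w+k+k',V-V')$. Lemma \ref{lem:bv} gives
\begin{gather*}
\|F_\sigma(Z)-F_\sigma(Z')\|_\cV\le\big(CL^{-1}+C_L(e^{-N}+r+\eta)\big)\|Z-Z'\|_\cV,\\
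\|F_\sigma(1)\|_\cV\le C_L(e^{-N}+\eta).
\end{gather*}
We choose $L$ large, then $r$ small, then $N$ large and $\eta$ small, so that $F_\sigma$ is $\frac12$-Lipschitz and $\|F_\sigma(1)\|_\cV\le r/4$. Then $\|F_\sigma\|_\cV\le1/2$ on $\mathfrak B$. The square root is $1$-Lipschitz on the ball of radius $1/2$ about $1$, so Lemma \ref{lem:fix} applies.

Take $\varepsilon=\varepsilon_0$, and take $\delta$ small as in Remark \ref{rem:data}. We obtain solutions $g_t\in A+X$ of \eqref{eq:pauli} with $\cF(\Im g_t)=\varepsilon a\sigma_tZ_t$ and $Z_t\in\mathfrak B$.

Suppose that $g_t=cg_{t'}$. Since $g_t/A\to1$ at infinity, we get $c=1$, and so $\sigma_tZ_t=\sigma_{t'}Z_{t'}$. As $\Re Z_t$ and $\Re Z_{t'}$ are positive, $\sigma_t=\sigma_{t'}$ almost everywhere, that is, $t=t'$.

It remains to prove continuity. Let $t^n\to t$, so that $\sigma_{t^n}\to\sigma_t$ almost everywhere. By Helly's theorem, every subsequence has a further subsequence along which $Z_{t^n}$ converges almost everywhere to some $Z\in\mathfrak B$. Let $V_n,q_n$ and $V,q$ be the functions attached to $(\sigma_{t^n},Z_{t^n})$ and to $(\sigma_t,Z)$ in the proof of Lemma \ref{lem:fix}. Then $V_n\to V$ uniformly, so $q_n\to q$ pointwise. Moreover $|q_n|\le C\jb x^{-5/4}$, and hence $\widehat{q_n}\to\widehat q$ uniformly. The map \eqref{eq:map} is given by a pointwise formula in $\widehat q(\xi)$, $\widehat q(0)$ and $\sigma(\xi)$, so the fixed point equation passes to the limit. By uniqueness, $Z=Z_t$. Thus $\widehat{g_{t^n}}-\widehat{g_t}\to0$ almost everywhere along the subsequence. This difference is bounded by $Ca$, so $g_{t^n}\to g_t$ in $\mathcal H$ by dominated convergence.
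\end{proof}

\subsection{Narrow Band Signals}

The exponent $1$ in the definition of $\mathcal H$ is the largest for which Theorem \ref{th:cube} can hold. This follows from the description of zero-flipping in \cite{Mc}.

\begin{proposition}\label{pr:narrow}
Let $c>0$, $\alpha>1$ and $0\ne\widehat f\in L^2(\R,e^{2c|\xi|^\alpha}\dd\xi)$. Let $\mathcal C\subset L^2(\R)$ be a connected set of solutions of \eqref{eq:pauli}, and let $g_0\in\mathcal C$. Then every element of $\mathcal C$ has the form $e^{iP}g_0$, where $P$ is a real polynomial of degree at most $\alpha/(\alpha-1)$. In particular, $\mathcal C$ is finite-dimensional.
\end{proposition}

\begin{proof}
Since $|\widehat g|=|\widehat f|$, every solution $g$ is entire of order at most $\alpha/(\alpha-1)$, and convergence of solutions in $L^2$ implies locally uniform convergence on $\C$. The zeros of $g$ lie in the discrete zero set of $f(z)\overline{f(\bar z)}=g(z)\overline{g(\bar z)}$. By Hurwitz's theorem, the multiplicity of $g$ at each point of this set is locally constant in $g$, hence constant on $\mathcal C$. Hadamard's theorem now gives $g=e^{iP}g_0$, and $P$ is real because $|g|=|g_0|$ on $\R$.
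\end{proof}

\begin{remark}
For band-limited $f$ the polynomial $P$ is affine, and then constant because $|\widehat g|=|\widehat{g_0}|$. The set of solutions modulo constants is thus totally disconnected. It can still be uncountable, whereas the band-limited constructions discussed in \cite[Section 4.2]{JKP} give finitely many partners. To see this, let $d_j(x)$ be the $j$-th ternary digit of $x\in[0,1]$, and for $\epsilon\in\{-1,1\}^\N$ put
\[
u_\epsilon(x)=\mathbf 1_{[0,1]}(x)\exp\Big(i\sum_{j\ge1}\epsilon_j2^{-j}\,\mathbf 1_{\{d_j(x)=1\}}\Big).
\]
The digits are independent, so $|\widehat{u_\epsilon}(\xi)|=\prod_j\frac13\big|e^{i\epsilon_j2^{-j}}+2\cos(3^{-j}\xi)\big|$, which does not depend on $\epsilon$. The band-limited functions $\widehat{u_\epsilon}$ are therefore partners of one another.
\end{remark}

\begin{remark}
We have not decided whether the functions with a partner form a shy set in $L^2$, or in a narrow band class. Nor do we know whether the two solutions in Theorem \ref{th:main} can be replaced by infinitely many when the decay is fast in both position and momentum.
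\end{remark}

\end{document}
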